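\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Ult}{Ult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

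\begin{document}

\title[A fixed gap everywhere with a single real]{A fixed gap everywhere with a single real, preserving cofinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedman and Golshani showed that one real, added to a model of $GCH$, can make $GCH$ fail at every infinite cardinal. Their construction preserves cardinals but not cofinalities. We show that all cofinalities can be preserved, and that the real can moreover produce $2^\lambda=\lambda^{+n}$ for all infinite $\lambda$, for any prescribed finite $n\geq 2$. We assume an $H(\kappa^{+n+1})$-strong cardinal, which for $n=2$ is their hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

Shelah and Woodin \cite{SW} showed that one real can destroy $CH$ without changing cofinalities; for the strength of the cardinal-preserving version see \cite{GSS}. Friedman and Golshani proved two global results of this kind. In \cite{FG1}, from an $H(\kappa^{+3})$-strong cardinal, they obtain models $W\subseteq W[R]$ with the same cardinals, where $R$ is a real, such that $GCH$ holds everywhere in $W$ and nowhere in $W[R]$. There cofinalities change, and the gap between $\lambda$ and $2^\lambda$ is unbounded. In \cite{FG2}, from a $(\kappa+4)$-strong cardinal, they pass from $GCH$ to $\forall\lambda\,(2^\lambda=\lambda^{+3})$ without changing cofinalities, but not by adding a real. We show that all of these features can be had at once.

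\begin{theorem}\label{main}
Let $2\leq n<\omega$. If an $H(\kappa^{+n+1})$-strong cardinal $\kappa$ is consistent, then there are models $W\subseteq V$ of $ZFC$ such that:

$(a)$ the cardinals and the cofinalities of $W$ and $V$ agree,

$(b)$ $W$ satisfies $GCH$,

$(c)$ there is a real $R$ with $V=W[R]$,

$(d)$ $V$ satisfies $2^\lambda=\lambda^{+n}$ for every infinite cardinal $\lambda$.
\end{theorem}

The case $n=2$ strengthens the main theorem of \cite{FG1}, and the case $n=3$ strengthens that of \cite{FG2}, each under its original hypothesis. A constant gap is necessarily finite, by a classical theorem of Patai, so all possible constant gaps are covered.

The proof uses only a coherent sequence of $\kappa^+$ many $H(\kappa^{+n})$-strong extenders, that is, $o(\kappa)=\kappa^{+n}+\kappa^+$. This is also the refined hypothesis mentioned in \cite{FG1,FG2}. By Gitik and Mitchell \cite{GM}, an $H(\kappa^{++})$-strong cardinal does not suffice even for the failure of $GCH$ everywhere. We do not determine the exact consistency strength.

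The difficulty is that $W$ must contain a Radin club and the collapsing functions along it, but not $R$. We do not use Jensen's coding theorem. Instead we attach a finite chain of almost disjoint codes to each point of the club. The chain at one point codes the start of the chain at the next, and coherence carries the decoding through limit points. One link of each chain, together with one arbitrary bit, is hidden in a Cohen generic of $W$. These bits spell out $V$.

Radin forcing with interleaved forcing and guiding generics goes back to Foreman and Woodin \cite{FW} and Cummings \cite{Cu}. Models of $(d)$ alone are due to Woodin and to Merimovich \cite{Me}, whose arrangement of Cohen forcings and collapses we follow. The geometric criterion for Radin genericity is due to Mitchell \cite{Mi}, and Davis \cite{Da} proved a version with collapses. We prove the version we need, adapting standard arguments (see \cite{Gi}). Obtaining $W$ from a thinner Radin forcing is the idea of \cite{FG2}, and storing information in an altered generic is an idea of \cite{SW,FG1}.

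\section{Proof of Theorem 1.1}

We treat ground models as countable and transitive. We use Easton's lemma in the following form. If $\PP$ is $\lambda$-c.c.\ and $\QQ$ is $\lambda$-closed, then any generics for them are mutually generic, and all sequences of ordinals of length less than $\lambda$ in the joint extension are added by $\PP$. The poset $\Add(\lambda,\theta)$ consists of the partial functions from $\theta\times\lambda$ to $2$ of size less than $\lambda$. For inaccessible $\nu$ and $\tau<\nu^+$, $f_\tau:\nu\to\nu$ is a canonical function. Thus $f_0=0$, and $j(f_\tau)(\nu)=\tau$ whenever $j$ has critical point $\nu$.

\subsection{Radin forcing and the geometric property}

In this subsection the ground model $M$ is any model of $ZFC$.

\begin{definition}\label{system}
A \emph{system} consists of a set $I$ of inaccessibles with maximum $\kappa$ and, for each $\nu\in I$, the following: an ordinal $o(\nu)\leq\nu^+$; normal measures $U(\nu,\tau)$, $\tau<o(\nu)$, on $\nu$, concentrating on $I$; posets $\QQ(\mu,\nu)$ for $\mu\in I\cap\nu$; and a set $\Gamma_\nu\subseteq\prod_{\mu\in I\cap\nu}\QQ(\mu,\nu)$. ``Almost all $\mu<\nu$'' refers to the filter $\cF_\nu=\bigcap_{\tau<o(\nu)}U(\nu,\tau)$. We require:
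\begin{itemize}
\item[(S1)] $\QQ(\mu,\nu)$ belongs to $H((2^\nu)^+)$, is $\nu^+$-c.c., and adds no $2^\mu$-sequences of ordinals.
\item[(S2)] If $j$ is the ultrapower by $U(\nu,\tau)$, then $j(o)(\nu)=\tau$, $j(U)(\nu,\sigma)=U(\nu,\sigma)$ for $\sigma<\tau$, $j(\QQ)(\mu,\nu)=\QQ(\mu,\nu)$, and $j(\Gamma)_\nu=\Gamma_\nu$.
\item[(S3)] Let $o(\nu)>0$. Any two members of $\Gamma_\nu$ are compatible at almost all $\mu$. If the sets $D_\mu\subseteq\QQ(\mu,\nu)$ are dense open, then some $\gamma\in\Gamma_\nu$ has $\gamma(\mu)\in D_\mu$ for almost all $\mu$.
\end{itemize}
\end{definition}

It suffices to check (S2) for some embedding from which $U(\nu,\tau)$ is derived, since the factor map is the identity on $H((2^\nu)^+)$ of the ultrapower.

Fix a system, and let $\BB(\mu,\nu)$ be the regular open algebra of $\QQ(\mu,\nu)$. By the chain condition, the ultrapowers in (S2) compute it correctly. A \emph{constraint} on an interval is a function $F$ assigning an element $F(\alpha,\beta)\in\BB(\alpha,\beta)$, possibly $0$, to each pair $\alpha<\beta$ of points of $I$ in the interval with $o(\beta)=0$. We call $F(\alpha,\cdot)$ its \emph{row} $\alpha$. Constraints are ordered pointwise. Let $\alpha<\rho$ be in $I$.

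If $o(\rho)=0$, put $F^\rho(\alpha)=F(\alpha,\rho)$. Let $F[\alpha,\rho]$ be the constraint on $[\alpha,\rho]$ with this value at $(\alpha,\rho)$ and $0$ elsewhere.

If $o(\rho)>0$, let $F^\rho(\alpha)\in\BB(\alpha,\rho)$ be the element represented by row $\alpha$ modulo $U(\rho,0)$, and let $F[\alpha,\rho]$ be the restriction of $F$ to $[\alpha,\rho]$. We call $F$ \emph{large at $\rho$} if some $\gamma\in\Gamma_\rho$ has $\gamma(\beta)\leq F^\rho(\beta)$ for almost all $\beta<\rho$.

Every element of $\BB(\alpha,\rho)$ has the form $F^\rho(\alpha)$, and the map $F\mapsto F^\rho(\alpha)$ preserves complements and meets of size less than $\rho$. We call $F[\alpha,\rho]$ a \emph{block} if $F^\rho(\alpha)\neq0$ and, in case $o(\rho)>0$, $F$ is large at $\rho$.

A condition $p$ in $\RR(\mu,\nu)$ is a finite sequence of blocks on consecutive intervals, whose endpoints form a set $s^p=\{\mu=\alpha_0<\dots<\alpha_l=\nu\}$. Let $F^p$ be the union of the blocks, extended by $0$ to a constraint on $[\mu,\nu]$. Put $q\leq p$ if $s^q\supseteq s^p$ and $F^q\leq F^p$. The forcing $\RR(\mu,\mu)$ is trivial. Below $p$, the forcing is the product of the forcings below its blocks. Below a block $F[\alpha,\rho]$ with $o(\rho)=0$, it is just $\BB(\alpha,\rho)$ below $F(\alpha,\rho)$. Note that $|\RR(\mu,\nu)|\leq2^\nu$.

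\begin{lemma}\label{meets}
Let $o(\nu)>0$.

$(a)$ If $F[\alpha,\nu]$ is a block, then so are $F[\alpha,\rho]$ and $F[\rho,\nu]$ for almost all $\rho<\nu$.

$(b)$ Let $\gamma\in\Gamma_\nu$. For $\beta<\nu$ let $\cH_\beta$ be a set of fewer than $\nu$ constraints large at $\nu$, such that $F^\nu(\beta)\geq\gamma(\beta)$ whenever $\beta\in I$ and $F\in\cH_\beta$. Then the \emph{diagonal meet}
\[
H(\alpha,\alpha')=\bigwedge\{F(\alpha,\alpha'):\beta\leq\alpha,\ F\in\cH_\beta\}
\]
is large at $\nu$. In particular, a meet of fewer than $\nu$ large constraints is large.
\end{lemma}

\begin{proof}
$(a)$ By (S2), $j(F)[\alpha,\nu]$ is a block in each ultrapower by a measure $U(\nu,\tau)$. Also $F^\nu(\rho)\neq0$ for almost all $\rho$.

$(b)$ Let $\gamma_i$, $i<\nu$, list $\gamma$ and witnesses to the largeness of all the given constraints. By (S1), the conditions deciding every $\gamma_i(\alpha)$, $i<\alpha$, are dense open in $\QQ(\alpha,\nu)$. So by (S3) some $\gamma'\in\Gamma_\nu$ is below each $\gamma_i$ almost everywhere. Since $\cF_\nu$ is normal and $\nu$-complete, $\gamma'(\alpha)\leq H^\nu(\alpha)$ for almost all $\alpha$.
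\end{proof}

\begin{definition}
A \emph{sequence on $[\mu,\nu]$}, not necessarily in $M$, has the form $\vec g=\langle g_\alpha:\alpha\in C\cap\nu\rangle$. Here $C\subseteq I\cap[\mu,\nu]$ is closed and contains $\mu$ and $\nu$, the successor $\alpha^*$ of $\alpha$ in $C$ has $o(\alpha^*)=0$, and $g_\alpha$ is $\BB(\alpha,\alpha^*)$-generic over $M$.

We say that $\vec g$ \emph{obeys} $F$ at $\alpha$ if $F(\alpha,\alpha^*)\in g_\alpha$. It \emph{realizes} $p$ if $s^p\subseteq C$ and it obeys $F^p$ at all $\alpha\in C\cap\nu$. Let $G_{\vec g}$ be the set of conditions it realizes. It is \emph{geometric} if every limit point $\rho$ of $C$ has $o(\rho)>0$ and satisfies:
\begin{itemize}
\item[(G1)] every constraint large at $\rho$ is obeyed on a tail of $C\cap\rho$;
\item[(G2)] $C$ meets every set in $\bigcup_{\tau<o(\rho)}U(\rho,\tau)$.
\end{itemize}
\end{definition}

Applying (G1) to constraints with constant rows $0$ and $1$, we see that every set in $\cF_\rho$ contains a tail of $C\cap\rho$.

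\begin{lemma}\label{filter}
$(a)$ If $\vec g$ is geometric, then $G_{\vec g}$ is a filter.

$(b)$ Every generic filter on $\RR(\mu,\nu)$ is $G_{\vec g}$ for some geometric $\vec g$.
\end{lemma}

\begin{proof}
$(a)$ Let $p,q\in G_{\vec g}$ and $F=F^p\wedge F^q$. We first show that $F$ is large at each limit point $\rho$ of $C$. Take $\gamma\in\Gamma_\rho$ such that $\gamma(\alpha)$ decides $F^\rho(\alpha)$ for almost all $\alpha$, and let $Y=\{\alpha:\gamma(\alpha)\leq-F^\rho(\alpha)\}$. The constraint equal to $-F$ on the rows in $Y$ and to $1$ elsewhere is large at $\rho$. So $C\cap Y$ is bounded in $\rho$ by (G1), and $Y$ is null for each measure by (G2), as required.

Now descend through $C$, starting at $\nu$. From a successor point pass to its predecessor. From a limit point $\rho$ pass to some $\alpha\in C\cap\rho$ above $(s^p\cup s^q)\cap\rho$ with $F^\rho(\alpha)\neq0$. We reach $\mu$ in finitely many steps, and the blocks $F[\alpha,\rho]$ form a common extension of $p$ and $q$ in $G_{\vec g}$. The same descent with $F=1$ shows that $G_{\vec g}\neq\emptyset$.

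$(b)$ Let $C$ be the union of the sets $s^p$ for $p$ in the filter, and let $\alpha<\rho$ be consecutive in $s^p$. If $o(\rho)=0$, they are consecutive in $C$, and the filter induces a generic $g_\alpha$. Suppose $o(\rho)>0$. For any $\beta<\rho$ we may set the rows in $(\alpha,\beta]$ to $0$, which keeps these points out of $C$. By density, $C$ is closed. By Lemma \ref{meets}, almost every $\beta<\rho$ can be added to $s^p$, while replacing $F^p$ on $[\beta,\rho]$ by its meet with a given large constraint. So $\rho$ is a limit point satisfying (G1) and (G2). The generic filter is contained in $G_{\vec g}$, hence equal to it by $(a)$.
\end{proof}

We turn to the converse of $(b)$. Let $o(\nu)>0$ and let $D\subseteq\RR(\mu,\nu)$ be open. A \emph{stem at $\alpha<\nu$} is a pair $(t,q)$ with $t\in\RR(\mu,\alpha)$ and $0\neq q\in\BB(\alpha,\nu)$. Define sets of stems as follows.
\begin{itemize}
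\item $(t,q)\in S_0$ if $t\cat F\in D$ for some block $F$ on $[\alpha,\nu]$ with $F^\nu(\alpha)\geq q$.
\item $(t,q)\in S_{l+1}$ if there are $\tau<o(\nu)$, $\gamma\in\Gamma_\nu$ and a constraint $F$ with $F^\nu(\alpha)\geq q$ such that, for $U(\nu,\tau)$-most $\beta$, $F[\alpha,\beta]$ is a block and $(t\cat F[\alpha,\beta],\gamma(\beta))\in S_l$.
\end{itemize}
The set $S=\bigcup_{l<\omega}S_l$ is closed under strengthening $q$. So by (S1) and (S3) we can fix $\gamma^*\in\Gamma_\nu$ and $A_0\in\cF_\nu$ such that, for all stems at $\alpha\in A_0$,
\begin{equation}\label{decide}
q\leq\gamma^*(\alpha)\text{ and }(t,q)\in S\quad\Longrightarrow\quad(t,\gamma^*(\alpha))\in S.
\end{equation}
For $0<\delta\leq o(\nu)$, call a sequence on $[\mu,\nu]$ \emph{$\delta$-geometric} if $\vec g\res\beta$ is geometric for all $\beta\in C\cap\nu$ and $C$ meets every set in $\bigcup_{\tau<\delta}U(\nu,\tau)$.

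\begin{lemma}\label{key}
Let $(t,q)$ be a stem at $\alpha$.

$(a)$ There is a block $F$ on $[\alpha,\nu]$ with $F^\nu(\alpha)=q$ such that, if $t\cat F$ has an extension in $D$, then $(t',q')\in S$ for some $t'\leq t$ and $q'\leq q$.

$(b)$ If $(t,q)\in S$, then there are $\delta<\nu^+$, with $0<\delta\leq o(\nu)$, and a block $H$ on $[\alpha,\nu]$ with $H^\nu(\alpha)\geq q$, such that every $\delta$-geometric sequence realizing $t\cat H$ realizes a member of $D$.
\end{lemma}

\begin{proof}
$(a)$ Choose $F_0$ with $F_0^\nu(\alpha)=q$ and $F_0^\nu(\beta)=\gamma^*(\beta)$ for $\beta>\alpha$. For $\alpha\leq\alpha'<\nu$, call $u\in\RR(\mu,\alpha')$ \emph{good} if $(u,q')\in S$ for some $q'\leq F_0^\nu(\alpha')$. Let $Y_u$ be the set of $\beta<\nu$ for which there is a block $B_\beta\leq F_0$ on $[\alpha',\beta]$ with $(u\cat B_\beta,\gamma^*(\beta))\in S$.

If $Y_u\in U(\nu,\tau)$, then $u$ is good. Indeed, we may assume that all these stems lie in one $S_l$. There is a constraint $B$ with $B[\alpha',\beta]=B_\beta$ for $U(\nu,\tau)$-most $\beta$: for $\tau=0$ put $B(\alpha',\beta)=B_\beta(\alpha',\beta)$, and for $\tau>0$ let $B$ be represented by $\beta\mapsto B_\beta$. By (S2), $0\neq B^\nu(\alpha')\leq F_0^\nu(\alpha')$, and $(u,B^\nu(\alpha'))\in S_{l+1}$.

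By normality there is thus $A\subseteq A_0$ in $\cF_\nu$ which is disjoint from $Y_u$ whenever $u$ is not good. Obtain $F$ from $F_0$ by setting the rows outside $A\cup\{\alpha\}$ to $0$. Suppose $p\leq t\cat F$ is in $D$. Let $\alpha=\beta_0<\dots<\beta_l$ list $s^p\cap[\alpha,\nu)$, and let $t_i$ be the part of $p$ up to $\beta_i$. Then $\beta_i\in A$ for $i>0$, and $t_l$ is good. If $t_{i+1}$ is good, then $\beta_{i+1}\in Y_{t_i}$ by \eqref{decide}, so $t_i$ is good. Hence $t_0\leq t$ is good.

$(b)$ We use induction on $l$, the case of $S_0$ being trivial. Let $\tau,\gamma,F$ and $X\in U(\nu,\tau)$ witness $(t,q)\in S_{l+1}$. Put
\[
X_0=\{\beta:o(\beta)<f_\tau(\beta)\},\qquad
X_1=\{\beta:\exists\sigma<o(\beta)\ X\cap\beta\in U(\beta,\sigma)\}.
\]
Then $X_0\in U(\nu,\sigma)$ exactly when $\sigma<\tau$, and $X_1\in U(\nu,\sigma)$ when $\sigma>\tau$. We may assume that $X\cap X_0=\emptyset$, and that $o(\beta)>0$ on $X$ if $\tau>0$.

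Let $F'$ equal $F$ on the rows in $X_0\cup\{\alpha\}$, $1$ on the other rows in $X\cup X_1$, and $0$ on the remaining rows. If $\tau>0$, then $F$ is large at $\nu$ in the ultrapower by $U(\nu,\tau)$, that is, for the measures $U(\nu,\sigma)$ with $\sigma<\tau$. So in any case $F'$ is large at $\nu$. For $\beta\in X$ the induction hypothesis gives $H_\beta$ and $\delta_\beta$ for the stem $(t\cat F[\alpha,\beta],\gamma(\beta))$. Let $H$ be the meet of $F'$ with the diagonal meet of the $H_\beta$. Let $\delta$ be the supremum of $\tau+1$ and the $\delta_\beta$.

Suppose $\vec g$ is $\delta$-geometric and realizes $t\cat H$. Since $C$ meets $X$, there is a least $\beta\in C\cap(\alpha,\nu)$ outside $X_0$. If $\beta\in X_1$, then by (G2) at $\beta$ the set $C\cap(\alpha,\beta)$ meets $X$, contrary to minimality. So $\beta\in X$. Then $\vec g$ realizes $t\cat F[\alpha,\beta]\cat H_\beta$, and hence a member of $D$.
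\end{proof}

\begin{theorem}\label{geometric}
If $\vec g$ is geometric on $[\mu,\nu]$, then $G_{\vec g}$ is $\RR(\mu,\nu)$-generic over $M$.
\end{theorem}

\begin{proof}
We use induction on $\nu$. If $\nu=\alpha^*$, then by (S1) $g_\alpha$ adds no subsets of $\RR(\mu,\alpha)$. So $\vec g\res\alpha$ and $g_\alpha$ are mutually generic, which suffices.

Let $o(\nu)>0$ and let $D$ be dense open. We prove the following stronger statement.
\begin{itemize}
\item[$(*)$] There are $\delta<\nu^+$, with $0<\delta\leq o(\nu)$, and $H$ large at $\nu$, such that every $\delta$-geometric sequence which obeys $H$ on a tail realizes a member of $D$.
\end{itemize}
For $\alpha\in A_0$ the set $T_\alpha=\{t:(t,\gamma^*(\alpha))\in S\}$ is dense in $\RR(\mu,\alpha)$, by Lemma \ref{key}$(a)$ and \eqref{decide}. For $t\in T_\alpha$ take $H_t$ and $\delta_t$ as in Lemma \ref{key}$(b)$. Let $\delta$ be the supremum of the $\delta_t$. Let $H$ be the diagonal meet of the sets $\{H_t:t\in T_\alpha\}$, with the rows outside $A_0$ set to $0$. Suppose a $\delta$-geometric $\vec g$ obeys $H$ from $\alpha\in C$ on. Then $\alpha\in A_0$, and by induction $\vec g\res\alpha$ realizes some $t\in T_\alpha$. So $\vec g$ realizes $t\cat H_t$, and hence a member of $D$.
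\end{proof}

\begin{lemma}\label{radin}
Suppose $o(\kappa)=\kappa^+$ and $o(\nu)<\nu^+$ for $\nu<\kappa$. Let $\vec g$ be geometric on $[\mu,\kappa]$, and let $\nu\in C$.

$(a)$ $\RR(\mu,\nu)$ is $\nu^+$-c.c.

$(b)$ Every subset of $(2^\nu)^M$ in $M[\vec g]$ belongs to $M[\vec g\res\nu]$.

$(c)$ If $\nu<\kappa$ is a limit point of $C$, then $\nu$ is singular in $M[\vec g]$.

$(d)$ $\kappa$ is inaccessible in $M[\vec g]$.
\end{lemma}

\begin{proof}
$(a)$ Among $\nu^+$ conditions there are two of the form $t\cat F_1$ and $t\cat F_2$, with last blocks on $[\alpha,\nu]$ and $F_1^\nu(\alpha)\wedge F_2^\nu(\alpha)\neq0$. Then $t\cat(F_1\wedge F_2)$ extends both.

$(b)$ Let $x\subseteq2^\nu$ belong to $M[\vec g\res\rho]$, where $\nu<\rho\in C$. It suffices to show that $x\in M[\vec g\res\alpha]$ for some $\alpha\in C\cap[\nu,\rho)$. If $\rho=\alpha^*$, then by (S1) a nice $\RR(\mu,\alpha)$-name for $x$ in $M[g_\alpha]$ lies in $M$.

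Otherwise consider a condition $t_0\cat F_0$ with last block on $[\alpha,\rho]$, where $\alpha\geq\nu$. Apply Lemma \ref{key} to the open set of conditions forcing $\xi\in\dot x$. By Lemma \ref{filter}$(b)$, any condition $t\cat H$ given by Lemma \ref{key}$(b)$ forces $\xi\in\dot x$. So for each $t\in\RR(\mu,\alpha)$ and $\xi<2^\nu$ there is a dense open set of $q$ with the following property: for some $t'\leq t$ and some block $F$ with $F^\rho(\alpha)\geq q$, the condition $t'\cat F$ decides $\xi\in\dot x$. By (S1) choose $q\leq F_0^\rho(\alpha)$ in all these sets. Let $F^*$ be the meet of $F_0$ and of one witnessing block for each $(t,\xi)$. Then $t_0\cat F^*$ is a condition forcing $\dot x\in M[\vec g\res\alpha]$.

$(c)$ For $\tau<o(\nu)$ the set $\{\alpha:o(\alpha)=f_\tau(\alpha)\}$ is in $U(\nu,\sigma)$ exactly when $\sigma=\tau$. List these sets as $Z_i$, $i<\nu$. By (S2), for almost every $\beta$ there is $i<\beta$ such that $Z_i\cap\beta$ is in no $U(\beta,\sigma)$. If $\nu$ stayed regular, then by (G2) there would be arbitrarily large $\beta\in C\cap\nu$ such that $Z_i\cap C$ is unbounded in $\beta$ for all $i<\beta$. This contradicts (G1).

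$(d)$ By $(b)$, $\kappa$ is a strong limit. Let $\lambda<\kappa$, and for $\xi<\lambda$ let $\{p_{\xi,i}:i<\kappa\}$ be a maximal antichain. For regularity it suffices to find $\beta<\kappa$ such that, for every $\xi$, $\vec g$ realizes some $p_{\xi,i}$ with $i<\beta$.

Apply $(*)$ to the dense sets generated by these antichains, and choose $\tau<\kappa^+$ above all the resulting $\delta$. Let $\RR^\tau\supseteq\RR(\mu,\kappa)$ be the forcing for the system in which $o(\kappa)$ is reduced to $\tau$. By Lemma \ref{filter}$(b)$ for that system and by $(*)$, each antichain is predense in $\RR^\tau$. Modulo $U(\kappa,\tau)$, the function $\beta\mapsto\RR(\mu,\beta)$ represents $\RR^\tau$. A condition $p=t\cat F[\alpha,\kappa]$ is represented by $\beta\mapsto p[\beta]=t\cat F[\alpha,\beta]$. So for $U(\kappa,\tau)$-most $\beta$, each set $\{p_{\xi,i}[\beta]:i<\beta\}$ is predense in $\RR(\mu,\beta)$.

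Take such a $\beta\in C$, so large that from $\beta$ on $\vec g$ obeys the diagonal meet of the sets $\cH_{i+1}=\{F^{p_{\xi,i}}:\xi<\lambda\}$. For each $\xi$ the generic $\vec g\res\beta$ realizes some $p_{\xi,i}[\beta]$ with $i<\beta$, and then $\vec g$ realizes $p_{\xi,i}$.
\end{proof}

\subsection{The ground model}

Fix $n\geq2$. From now on $M$ is a model of $GCH$ with a sequence of extenders $\langle E(\nu,\tau):\nu\leq\kappa,\ \tau<o(\nu)\rangle$, where $o(\kappa)=\kappa^+$ and $o(\nu)<\nu^+$ for $\nu<\kappa$. We require that the ultrapower $j=j_{\nu,\tau}:M\to N$ by $E(\nu,\tau)$ has critical point $\nu$ and satisfies:
\begin{itemize}
\item[(E1)] $H(\nu^{+n})\subseteq N=\{j(f)(a):\dom f=V_\nu,\ a\in H(\nu^{+n})\}$;
\item[(E2)] $j(o)(\nu)=\tau$ and $j(E)(\nu,\sigma)=E(\nu,\sigma)$ for $\sigma<\tau$.
\end{itemize}
Then $N$ is closed under $\nu$-sequences. As all functions from $V_\nu$ to $H(\nu^{+n})$ belong to $N$, we also have:
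\begin{itemize}
\item[(E3)] for $\sigma<\tau$, $N$ computes $j_{\nu,\sigma}(H(\nu^{+n}))$ and $j_{\nu,\sigma}\res H(\nu^{+n})$ correctly.
\end{itemize}

\begin{lemma}
If an $H(\kappa^{+n+1})$-strong cardinal is consistent, then so is such a sequence together with $GCH$.
\end{lemma}

\begin{proof}
Passing to a canonical inner model, assume $GCH$, and let $j:M\to N\supseteq H(\kappa^{+n+1})$ have critical point $\kappa$. By recursion on $\nu<\kappa$, choose extenders $E(\nu,\tau)$ with (E1) and (E2) for as long as this is possible and $\tau<\nu^+$.

Suppose $j(o)(\kappa)<\kappa^+$. The extender $E^*$ derived from $j$ with seeds in $H(\kappa^{+n})$ belongs to $N$. The factor map from $\Ult(M,E^*)$ to $N$ fixes every subset of $H(\kappa^{+n})$ in its domain, so $j_{E^*}(E)$ and $j(E)$ agree at $\kappa$. Thus in $N$ the recursion at $\kappa$ could have continued with $E^*$, a contradiction. By reflection some $\nu<\kappa$ has $o(\nu)=\nu^+$. Replace $\kappa$ by the least such $\nu$.
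\end{proof}

Let $I$ be the set of Mahlo cardinals $\leq\kappa$, and let $\nu_0=\min I$. The successors $\nu^{+i}$, and all Cohen and collapse posets, are those of $M$ unless stated otherwise. We take $\Col(\lambda,\nu)$ to consist of the sequences of length less than $\lambda$ of elements of ${}^{<\nu}2$. For $\mu<\nu$ in $I$ put
\[
\QQ^0(\mu,\nu)=\Add(\mu^{+n},\mu^{+n+1})\times\Col(\mu^{+2n},\nu)\subseteq V_\nu .
\]
For each $\nu\in I$ fix a parameter $d_\nu$ consisting of:
\begin{enumerate}
\item for $\lambda=\nu^{+i}$, $0<i<n$, an almost disjoint family $\langle a^\lambda_\alpha:\alpha<\lambda^+\rangle$ of unbounded subsets of $\lambda$;
\item distinct functions $x^\nu_\alpha:\nu\to2$, for $\alpha<\nu^+$;
\item a $\nu^+$-sequence in $\prod_{\mu\in I\cap\nu}\QQ^0(\mu,\nu)$, decreasing modulo clubs, whose range $\Gamma^0_\nu$ has this property: for any dense open sets $D_\mu$, some $\gamma\in\Gamma^0_\nu$ has $\gamma(\mu)\in D_\mu$ on a club.
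\end{enumerate}
Here ``on a club'' means for all $\mu\in I$ in some club of $\nu$. The sequence in (3) exists because there are only $\nu^+$ sequences $\langle D_\mu\rangle$ to consider. At limit stages we use diagonal unions: if $\langle\gamma_\zeta:\zeta<\eta\rangle$ decreases modulo clubs and $\eta\leq\nu$, then on a club $\bigcup_{\zeta<\min(\eta,\mu)}\gamma_\zeta(\mu)$ is a condition.

We can arrange that $j_{\nu,\tau}(d)_\nu=d_\nu$ for all $\tau<o(\nu)$. To do so, choose the parameters by recursion, putting $d_\nu=j_{\nu,0}(d\res\nu)_\nu$ when $o(\nu)>0$. This is a legitimate parameter by (E1), and the equality follows from (E3). We also fix arbitrary almost disjoint families $\langle a^\lambda_\alpha\rangle$ for $\lambda=\nu^{+i}$, $n<i<2n$.

Let $U^0(\nu,\tau)$ be the normal measure derived from $j_{\nu,\tau}$. As $\QQ^0(\mu,\nu)$ is $\mu^{++}$-closed and has size $\nu$, the data $(I,o,U^0,\QQ^0,\Gamma^0)$ form a system in $M$. We call it the \emph{first system}.

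\begin{lemma}\label{gch}
Let $\vec g^{\,0}$ be geometric on $[\nu_0,\kappa]$ for the first system. The cardinals of $M[\vec g^{\,0}]$ in $(\nu_0,\kappa)$ are the limit points of $C$ and the $\nu^{+i}$ with $\nu\in C$ and $1\leq i\leq2n$. The $GCH$ holds at each of them.
\end{lemma}

\begin{proof}
Let $\nu\in C\cap\kappa$. By Lemma \ref{radin}, $\nu^+$ is preserved and $2^\nu=\nu^+$, and likewise for $\nu^*$. The subsets of $\nu^*$ are added by $\RR(\nu_0,\nu)\times\QQ^0(\nu,\nu^*)$. The second factor collapses $\nu^*$ to $\nu^{+2n}$, preserving $GCH$ and the cardinals up to $\nu^{+2n}$. The first has size at most $\nu^+$.
\end{proof}

\subsection{Coding}

Given sets $a_\alpha\subseteq\lambda$, $\alpha<\theta$, say that $k:\lambda\to2$ \emph{codes} $y:\theta\to2$ if, for every $\alpha$, $y(\alpha)=1$ exactly when $k^{-1}(1)\cap a_\alpha$ is bounded in $\lambda$. The forcing of Jensen and Solovay \cite{JS} for adding $k$ consists of pairs $(s,u)$ with $s\in{}^{<\lambda}2$, $u\subseteq y^{-1}(1)$ and $|u|<\lambda$. An extension enlarges $s$ and $u$, giving the value $0$ to all new arguments in $\bigcup_{\alpha\in u}a_\alpha$. We use two finite chains of such steps. All their conditions are taken from $M$.

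\emph{The lower chain $\bK_\nu$.} A condition is $\langle s_i,u_i:1\leq i\leq n\rangle$, where $s_i\in{}^{<\nu^{+i}}2$, $|u_i|<\nu^{+i}$, $u_i\subseteq s_{i+1}^{-1}(1)$ for $i<n$, and $u_n=\emptyset$. Step $i<n$ is ordered as above, using the sets $a^{\nu^{+i}}_\alpha$, and step $n$ by extension. The forcing adds functions $k_{\nu,i}:\nu^{+i}\to2$. The function $k_{\nu,n}$ is Cohen generic, and $k_{\nu,i}$ codes $k_{\nu,i+1}$ for $i<n$.

\emph{The upper chain $\bC(\mu,\nu,z)$}, for $\mu<\nu$ in $I$ and $z:\nu^+\to2$. A condition consists of $c\in\Col(\mu^{+2n},\nu)$ and $\langle s_i,u_i:n<i\leq2n\rangle$. We require $s_i\in{}^{<\mu^{+i}}2$, $|u_i|<\mu^{+i}$, $u_i\subseteq s_{i+1}^{-1}(1)$ for $i<2n$, $u_{2n}\subseteq z^{-1}(1)$, and $\dom s_{2n}\subseteq\dom c$. Step $i<2n$ uses the sets $a^{\mu^{+i}}_\alpha$. Step $2n$ uses the sets
\[
a_\alpha=\{\xi:c(\xi)\subseteq x^\nu_\alpha\}\qquad(\alpha<\nu^+),
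\]
computed from the stronger condition. The collapse part $c$ may be extended freely.

This forcing adds a generic collapse and functions $k_{\mu,i}$, $n<i\leq2n$, whose proper initial segments lie in $M$. Each of these functions codes the next, and $k_{\mu,2n}$ codes $z$. For the last assertion, note that if $z(\alpha)=0$, we can append to $c$ an initial segment of $x^\nu_\alpha$ contained in no $x^\nu_\beta$, $\beta\in u_{2n}$, and give $s_{2n}$ the value $1$ there.

The next lemma will link the two chains.

\begin{lemma}\label{hide}
Let $\lambda$ be regular. Let $\Phi:\lambda^+\times\lambda\to2$, $b:\lambda^+\to\lambda$ and $k:\lambda\to2$ be mutually generic over $M$ for the posets of partial functions of size less than $\lambda$. Let $y:\lambda^+\to2$ be any function whose proper initial segments lie in $M$. Put
\[
\Psi(\alpha,\xi)=\begin{cases}y(\alpha)&\text{if }k(\xi)=1\text{ and }\xi\geq b(\alpha),\\ \Phi(\alpha,\xi)&\text{otherwise.}\end{cases}
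\]
Then $\Psi$ is $\Add(\lambda,\lambda^+)$-generic over $M$, and $y(\alpha)$ is the eventual value of $\Psi(\alpha,\cdot)$ on $k^{-1}(1)$.
\end{lemma}

\begin{proof}
Only genericity needs proof. A maximal antichain $\cA\in M$ is contained in $\Add(\lambda,\eta)$ for some $\eta<\lambda^+$. Since $y\res\eta\in M$, we can use a density argument in $M$ on the coordinates below $\eta$.

Consider a condition $(\phi,b_0,k_0)$ with domains $Y\times\delta$, $Y$ and $\delta$. It determines $\Psi\res(Y\times\delta)$. Extend this function to some $\psi$ below a member of $\cA$, with domain $Y'\times\delta'$. Now extend $\phi$ by copying $\psi$ outside $Y\times\delta$, extend $k_0$ by zeros up to $\delta'$, and extend $b_0$ by the value $\delta'$ on $Y'\setminus Y$. The resulting condition forces $\psi\subseteq\Psi$.
\end{proof}

\subsection{The preparation}

Let $\bA$ be the reverse Easton iteration which at each $\nu\in I$ adds a Cohen generic $e_\nu:\nu^{+n}\times\nu\to2$, using the conditions of size less than $\nu$ of the current extension. The iteration below $\nu$ is $\nu$-c.c. So we may take the $\nu$-th entry of a condition from the set $\bA^+_\nu$ of partial functions of size less than $\nu$ from $\nu^{+n}\times\nu$ to nice names for elements of $2$. These names lie in $V_\nu$. Ordered by reverse inclusion, $\bA_\nu^+$ is a $\nu$-closed Cohen forcing of $M$. Evaluation of names projects the product of $\bA_{\leq\mu}$ with the Easton product of the $\bA^+_\nu$, $\nu>\mu$, onto $\bA$.

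By recursion on $\nu\in I$ we define in $M$ a poset $\bS_\nu$ and a condition $r_\nu\in\bS_\nu$. Write $\bS_\nu/r_\nu$ for the part of $\bS_\nu$ below $r_\nu$. For $\mu\in I\cap\nu$ let $\bT(\mu,\nu)$ be the Easton product of the $\bA^+_\rho$, $\mu<\rho\leq\nu$, and the $\bS_\rho/r_\rho$, $\mu<\rho<\nu$. In the extension by $\bK_\nu$, which has no new $\nu$-sequences, put
\begin{align*}
\QQ(\mu,\nu)&=\bC(\mu,\nu,k_{\nu,1})\times\prod_{0<i<n}\Add(\mu^{+n+i},\nu^{+i}),\\
\bX(\mu,\nu)&=\bT(\mu,\nu)\times\QQ(\mu,\nu).
\end{align*}
The poset $\bX(\mu,\nu)$ is $\mu^{+n+1}$-closed. Let $\bG_\nu$ consist of those $\gamma\in\prod_{\mu\in I\cap\nu}\bX(\mu,\nu)$ whose collapse parts are extended, on a club, by those of some member of $\Gamma^0_\nu$. Order it by extension on a club. Diagonal unions show that $\bG_\nu$ is $\nu^+$-closed.

An element of $\bX(\mu,\nu)$ has two parts. One consists of $u_{2n}$, the entry in $\bA^+_\nu$ and the Cohen entries of $\QQ(\mu,\nu)$. It amounts to a partial function of size less than $\nu$ from a set of size $\nu^{+n}$ into $V_\nu$. The other part lies in $V_\nu$. Two elements with the same $V_\nu$-part and compatible partial functions have a common extension with that $V_\nu$-part. So by $\Delta$-system arguments, $\bG_\nu$ is $\nu^{++}$-Knaster, and $\bX(\mu,\nu)$ and $\QQ(\mu,\nu)$ are $\nu^+$-c.c.\ in any extension in which $\nu$ is inaccessible.

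Let $\lambda=\nu^{+n}$. Let $\bH_\nu$ add functions $b_\nu:\lambda^+\to\lambda$ and $\Phi^\tau_\nu:\lambda^+\times\lambda\to2$, for $\tau<\nu^+$, by approximations of size less than $\lambda$. Put
\[
\bS_\nu=(\bK_\nu*\dot\bG_\nu)\times\bH_\nu\times\prod_{1\leq i\leq n}\Add(\nu^{+i},\nu^{+n+i}).
\]
In the first factor we use the dense set of conditions whose second entry is an element of $M$. The poset $\bS_\nu$ is $\nu^+$-closed.

For $\tau<o(\nu)$ let $\phi_{\nu,\tau}$ be the union of the Cohen parts of the conditions $j_{\nu,\tau}(\gamma)(\nu)$, $\gamma\in\Gamma^0_\nu$. Since $n\geq2$, this is a partial function on $\lambda^+\times\lambda$ of size less than $\lambda$. For the same reason there is a least $\epsilon_\nu<\lambda$ such that all the $\phi_{\nu,\tau}$ have domain inside $\lambda^+\times\epsilon_\nu$. Let $r_\nu$ be the condition which says that
\begin{equation}\label{master}
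\phi_{\nu,\tau}\subseteq\Phi^\tau_\nu\text{ for all }\tau<o(\nu),\quad\text{and}\quad k_{\nu,n}\text{ vanishes below }\epsilon_\nu .
\end{equation}
This completes the recursion.

Let $\PP$ be the product of $\bA$ with the Easton product of the $\bS_\nu/r_\nu$, $\nu\in I$. Let $G$ be $\PP$-generic over $M$. Write the part of $\PP$ up to and including stage $\nu$ as $\PP_{\leq\nu}=\PP^-_\nu\times(\bS_\nu/r_\nu)$. Let $G_{\leq\nu}$, $G^-_\nu$ and $G(\nu)$ be the induced generics for $\PP_{\leq\nu}$, $\PP^-_\nu$ and $\bS_\nu$. The poset $\PP_\nu^-$ is $\nu^+$-Knaster and has size $\nu^{+n}$, and $\PP_{\leq\nu}$ is $\nu^{+n+1}$-c.c. Let $\PP^+_{>\nu}$ be the Easton product of the $\bA^+_\rho$ and the $\bS_\rho/r_\rho$ for $\rho>\nu$. It is closed up to the next Mahlo cardinal, and $\PP_{\leq\nu}\times\PP^+_{>\nu}$ projects onto $\PP$. As usual for Easton supports, each $\nu\in I$ remains inaccessible.

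\begin{lemma}\label{prep}
The following hold in $M[G]$ for $\mu\in I$.

$(a)$ Each $\mu^{+i}$, $i<\omega$, is a cardinal, and $2^{\mu^{+i}}=\mu^{+n+i}$ for $i\leq n$. Every $\mu$-sequence of ordinals lies in $M[G^-_\mu]$.

$(b)$ For $\nu>\mu$ in $I$, the poset $\QQ(\mu,\nu)$ satisfies (S1), preserves $\mu^{+i}$ for $i\leq2n$, and forces $2^{\mu^{+n+i}}=\nu^{+i}$ for $0<i<n$.
\end{lemma}

\begin{proof}
By Easton's lemma, the $\mu^{+i}$ with $i>n$ are cardinals in $M[G]$. We have seen that $\QQ(\mu,\nu)$ is $\nu^+$-c.c.

Assign levels to the pieces of $\bS_\mu$ and $\QQ(\mu,\nu)$. Coding step $i$ and $\Add(\mu^{+i},\cdot)$ have level $i$. The pieces $\bG_\mu$, $\bH_\mu$ and the collapse have levels $1$, $n$ and $2n$. The definition of a piece depends on no piece of lower level.

Let $i<2n$ and $\lambda=\mu^{+i}$. The extension of $M[G]$ by $\QQ(\mu,\nu)$ is contained in a model obtained from $M$ in two steps. First force with $\PP^+_{>\mu}$ and the pieces of level above $i$. This is $\lambda^+$-closed. Then force with $\PP^-_\mu$ and the remaining pieces. This is $\lambda^+$-c.c.\ by a $\Delta$-system argument, since $\lambda^{<\lambda}=\lambda$ still holds.

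So $\lambda^+$ is preserved. Moreover each $\lambda$-sequence of ordinals has a nice name for the second step which has size $\lambda$, and therefore belongs to $M$. If $i\leq n$, the second step involves no piece of $\QQ(\mu,\nu)$, and its conditions come from a set in $M$ of size $\mu^{+n+i}$. For $i=0$ it is just $\PP^-_\mu$. If $i>n$, its conditions come from a set in $M$ of size $\nu^{+(i-n)}$. This gives the assertions about sequences and, by counting names, the upper bounds on $2^\lambda$. The Cohen factors give the lower bounds.
\end{proof}

Let $\Delta_\nu$ be the $\bG_\nu$-generic filter, and let $\Gamma_\nu$ be the set of the $\QQ$-parts of its members.

\begin{lemma}\label{guide}
$(a)$ If $\langle D_\mu\rangle\in M[G(\nu)]$ and each $D_\mu$ is dense open in $\bX(\mu,\nu)$, then some $\gamma\in\Delta_\nu$ has $\gamma(\mu)\in D_\mu$ on a club.

$(b)$ The collapse parts of any member of $\Gamma^0_\nu$ are extended on a club by those of some member of $\Gamma_\nu$.
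\end{lemma}

\begin{proof}
Part $(b)$ holds by density. For $(a)$, we may assume that $D_\mu$ is generated by a maximal antichain. These antichains have size at most $\nu$, so their sequence is in $M$, and we can again argue by density.

Let $\gamma\in\bG_\nu$ have collapse parts $c(\mu)$. The collapse parts of the extensions of $\gamma(\mu)$ in $D_\mu$ form a set $D'_\mu$ which is dense open below $c(\mu)$. The sequence $\langle D'_\mu\rangle$ is in $M$. So some member of $\Gamma^0_\nu$ has its collapse parts in $D'_\mu$ on a club. Choosing the corresponding extensions of $\gamma(\mu)$ gives the required member of $\bG_\nu$.
\end{proof}

\subsection{A fixed gap everywhere}

Fix $j=j_{\nu,\tau}:M\to N$. We lift $j$ to $M[G_{\leq\nu}]$ in a canonical way. Step 3 is Woodin's method of altering a generic (see \cite{Cu2}).

\emph{Step 1.} Let $\bar\PP$ be $\PP^-_\nu\times\bS_\nu$ as computed in $N$. By (E1) and $j(d)_\nu=d_\nu$, it is a subset of the true poset. The only difference is that $\bH_\nu$ and the Cohen factors of $\bS_\nu$ have fewer coordinates and conditions. A maximal antichain of $\bar\PP$ in $N$ uses coordinates from a set which has size $\nu^{+n}$ in $N$. By (E1), every true condition on these coordinates is in $N$, so the antichain is maximal in the true poset. Hence the trace $\bar G$ of $G^-_\nu\times G(\nu)$ on $\bar\PP$ is generic over $N$. It contains $N$'s version of $r_\nu$, which by (E3) is weaker than $r_\nu$.

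\emph{Step 2.} As $\bS_\nu$ is $\nu^+$-closed, $j[G(\nu)]$ generates a generic filter over $N$. So $j$ lifts to $j:M'=M[G(\nu)]\to N'$. The conditions $j(\gamma)(\nu)$, $\gamma\in\Delta_\nu$, generate a filter $K$ on $j(\bX)(\nu,j(\nu))$, and $K$ is generic over $N'$. To see this, let $j(f)(a)$ be dense open, where $a\in H(\nu^{+n})$. Let $D_\mu$ be the intersection of those $f(a')$, $a'\in H(\mu^{+n})$, which are dense open in $\bX(\mu,\nu)$. By closure $D_\mu$ is dense open, and Lemma \ref{guide}$(a)$ applies.

\emph{Step 3.} The factor $j(\bA^+_\nu)$ of $K$ is given by a function from $j(\nu^{+n})\times j(\nu)$ to names. For all $\alpha<\nu^{+n}$ and $\xi<\nu$, change its value at $(j(\alpha),\xi)$ to the canonical name $\dot e_\nu(\alpha,\xi)$. Let $K'$ be the result of making these changes in $K$.

Then $K'$ is also generic over $N'$. A maximal antichain has size at most $j(\nu)$ in $N'$, so in this factor it uses only coordinates in $j(Z)\times j(\nu)$, for some $Z\in[\nu^{+n}]^\nu$ in $M$. On these coordinates the changes form a function $w_Z$ with domain $j[Z]\times\nu$. It lies in $N$, as $N$ is closed under $\nu$-sequences. Overwriting $K$ by the single condition $w_Z$ gives the image of $K$ under an automorphism in $N'$. This image meets the antichain, and hence so does $K'$.

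\emph{Step 4.} In $N$, the poset $\bar\PP$ is $\nu^{+n+1}$-c.c., and the forcing adding $j(G(\nu))$ and then $K'$ is $\nu^{+n+1}$-closed. By Easton's lemma the generics are mutually generic. So $\bar G$, $j(G(\nu))$ and the $\bT$-part of $K'$ induce a $j(\PP_{\leq\nu})$-generic $G^*$ over $N$. If $p\in G_{\leq\nu}$, then $j(p)$ agrees with $p$ below $\nu$ and is trivial on $[\nu,j(\nu))$. Its entries at $j(\nu)$ agree with $G^*$ by Steps 2 and 3. Thus $j$ lifts to
\[
j^*_{\nu,\tau}:M[G_{\leq\nu}]\to N[G^*].
\]
Let $U(\nu,\tau)\supseteq U^0(\nu,\tau)$ be the derived normal measure. By Lemma \ref{prep}$(a)$ it is a normal measure in $M[G]$.

\begin{lemma}
In $M[G]$, the data $(I,o,U,\QQ,\Gamma)$ form a system.
\end{lemma}

\begin{proof}
(S1) is part of Lemma \ref{prep}$(b)$.

(S2) concerns only functions from $\nu$ to $V_\nu$, so it suffices to check it for $j^*_{\nu,\tau}$. The generics $G^*$ and $G$ agree on $\bK_\nu*\dot\bG_\nu$, which gives the clauses for $\QQ$ and $\Gamma$. Let $\sigma<\tau$. Every subset of $\nu$ has a $\PP^-_\nu$-name in $H(\nu^{+n})$. So $U(\nu,\sigma)$ is determined by $j_{\nu,\sigma}\res H(\nu^{+n})$ and the generic constructed for $j_{\nu,\sigma}(\PP^-_\nu)$. That generic is defined from the objects in (E3), from $\Delta_\nu$, and from the trace in Step 1 for $\sigma$, which is a part of the trace for $\tau$. Hence $N[G^*]$, following the same definition, obtains the same measure.

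For (S3), compatibility holds because $\Delta_\nu$ is a filter. Let $\langle D_\mu\rangle\in M[G]$ be a sequence of dense open sets. We must find one $\gamma$ which works for all $\tau<o(\nu)$. Choose maximal antichains $\cA_\mu\subseteq D_\mu$. By Lemma \ref{prep} their sequence lies in $M'[G^-_\nu]$. In $M'$ take $\PP^-_\nu$-names $\dot\cA_\mu$ for them, forced to be maximal antichains. By the chain conditions, we may assume that these names mention $e_\nu$ only on $Z\times\nu$, where $Z=\pi[\nu]$ for some $\pi:\nu\to\nu^{+n}$ in $M$.

Work in $M'$. A \emph{$\mu$-patch} is a function $w$ from $\pi[\mu]\times\mu$ to the set of names $\dot e_\mu(\alpha,\xi)$. There are at most $\mu^{+n}$ of them. For $x\in\bT(\mu,\nu)$, let $x^w$ result from overwriting the $\bA^+_\nu$-entry of $x$ by $w$. Let $D^w_\mu$ be the set of $(x,q)\in\bX(\mu,\nu)$ such that
\[
(1,x^w)\Vdash_{\PP_{\leq\mu}\times\bT(\mu,\nu)}\text{``$q$ extends a member of $\dot\cA_\mu$''}.
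\]
This set is open, and it is dense. Below a given pair, build a decreasing sequence $(x_\zeta,q_\zeta)$ and an antichain $p_\zeta$ in $\PP_{\leq\mu}$, such that $(p_\zeta,x_\zeta^w)$ forces the statement for $q_\zeta$. The antichain becomes maximal in fewer than $\mu^{+n+1}$ steps, and a lower bound of the sequence lies in $D^w_\mu$. By closure and Lemma \ref{guide}$(a)$, some $\gamma\in\Delta_\nu$ has $\gamma(\mu)\in\bigcap_wD^w_\mu$ on a club.

Now let $\tau<o(\nu)$ be arbitrary, and let $j(\gamma)(\nu)=(x,q)\in K$. The function $w_Z$ of Step 3 is a $\nu$-patch in $N'$. The pair $(x^{w_Z},q)$ lies in the generic obtained by overwriting $K$ by $w_Z$. Together with $\bar G$, that generic gives $j(\dot\cA)_\nu$ the same value as $K'$ does. So $q$ extends a member of $j^*_{\nu,\tau}(\cA)_\nu$. Thus the $\QQ$-part of $\gamma(\mu)$ lies in $D_\mu$ for $U(\nu,\tau)$-most $\mu$.
\end{proof}

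We call this the \emph{second system}. Let $\vec g$ be a generic sequence for it on $[\nu_0,\kappa]$ over $M[G]$, with club $C$. Put $M_1=M[G][\vec g]$.

\begin{lemma}\label{gap}
The cardinals of $M_1$ in $(\nu_0,\kappa)$ are the limit points of $C$ and the $\nu^{+i}$ with $\nu\in C$ and $1\leq i\leq2n$. For each such $\lambda$, $2^\lambda$ is the $n$-th cardinal of $M_1$ after $\lambda$.
\end{lemma}

\begin{proof}
Let $\nu\in C\cap\kappa$. By Lemma \ref{radin}, the subsets of $\nu^{+n}$ are added by $\RR(\nu_0,\nu)$, which is $\nu^+$-c.c.\ of size at most $\nu^{+n}$. The subsets of $\nu^*$ are added by its product with $\QQ(\nu,\nu^*)$. So by Lemma \ref{prep} the cardinals $\nu^{+i}$, $1\leq i\leq2n$, are preserved, $\nu^*$ is collapsed to $\nu^{+2n}$, and
\[
2^{\nu^{+i}}=\nu^{+n+i}\quad(0\leq i\leq n),\qquad
2^{\nu^{+n+i}}=(\nu^*)^{+i}\quad(0<i<n).
\]
The first equation, applied to $\nu^*$, gives $2^{\nu^{+2n}}=2^{\nu^*}=(\nu^*)^{+n}$. As $(\nu^*)^+$ is the cardinal following $\nu^{+2n}$, the gap is always $n$.
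\end{proof}

\subsection{Proof of Theorem 1.1}

For $\nu\in C\cap\kappa$, the preparation gives $k_{\nu,1},\dots,k_{\nu,n}$. The generic $g_\nu$ gives a collapse $c_\nu$ and the functions $k_{\nu,n+1},\dots,k_{\nu,2n}$.

Let $A:\kappa\to2$ be an arbitrary function. By Lemma \ref{radin}$(d)$, $C\cap\kappa$ has order type $\kappa$. If $\nu$ is its $\zeta$-th element, define $y_\nu:\nu^{+n+1}\to2$ by
\[
y_\nu(0)=A(\zeta),\qquad y_\nu(1+\alpha)=k_{\nu,n+1}(\alpha).
\]
Let $\Psi_\nu$ be obtained from $\Phi_\nu^{o(\nu)}$, $b_\nu$, $k_{\nu,n}$ and $y_\nu$ as in Lemma \ref{hide}. By that lemma and Easton's lemma, $\Psi_\nu$ and $c_\nu$ determine a $\QQ^0(\nu,\nu^*)$-generic $g^0_\nu$ over $M$. Put $\vec g^{\,0}=\langle g^0_\nu:\nu\in C\cap\kappa\rangle$.

\begin{claim}\label{invisible}
The sequence $\vec g^{\,0}$ is geometric over $M$ for the first system.
\end{claim}

\begin{proof}
Let $\rho$ be a limit point of $C$. As $U^0(\rho,\tau)\subseteq U(\rho,\tau)$, (G2) is inherited from $\vec g$. For (G1), let $F\in M$ be large at $\rho$ in the first system, with witness $\gamma\in\Gamma^0_\rho$. For almost all $\alpha$ we have $\gamma(\alpha)\leq F(\alpha,\beta)$ for $U^0(\rho,0)$-most $\beta$. By diagonal intersection, $\gamma(\alpha)\in\QQ^0(\alpha,\alpha^*)$ and $\gamma(\alpha)\leq F(\alpha,\alpha^*)$ on a tail of $C\cap\rho$. Write $\gamma(\alpha)=(\phi(\alpha),c(\alpha))$. It remains to show that $c(\alpha)\subseteq c_\alpha$ and $\phi(\alpha)\subseteq\Psi_\alpha$ on a tail.

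Consider the constraint of the second system whose value at $(\alpha,\beta)$ is $c(\alpha)$ if this lies in $\Col(\alpha^{+2n},\beta)$, and $0$ otherwise. It is large at $\rho$ by Lemma \ref{guide}$(b)$. So $c(\alpha)\subseteq c_\alpha$ on a tail.

For each $\tau<o(\rho)$ we have $j_{\rho,\tau}(\phi)(\rho)\subseteq\phi_{\rho,\tau}$ and $j_{\rho,\tau}(o)(\rho)=\tau$. Reflecting \eqref{master} through the embeddings $j^*_{\rho,\tau}$, we see that almost all $\alpha<\rho$, in the sense of the second system, satisfy
\[
\phi(\alpha)\subseteq\Phi_\alpha^{o(\alpha)},\quad\text{and}\quad k_{\alpha,n}(\xi)=0\text{ whenever }(\eta,\xi)\in\dom\phi(\alpha).
\]
For such $\alpha$, the passage from $\Phi^{o(\alpha)}_\alpha$ to $\Psi_\alpha$ changes nothing on $\dom\phi(\alpha)$. So $\phi(\alpha)\subseteq\Psi_\alpha$ on a tail.
\end{proof}

By Theorem \ref{geometric}, $M_0=M[\vec g^{\,0}]$ is a generic extension of $M$, to which Lemmas \ref{radin} and \ref{gch} apply.

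\begin{claim}\label{decode}
Every transitive model of $ZFC$ which includes $V_\kappa^{M_0}$ and contains $k_{\nu_0,1}$ contains $A\res\zeta$ for all $\zeta<\kappa$.
\end{claim}

\begin{proof}
We recover $k_{\nu,1}$ and $y_\nu$ by recursion on $\nu\in C\cap\kappa$. From $k_{\nu,1}$, the lower chain yields $k_{\nu,n}$. From this and $\Psi_\nu$, Lemma \ref{hide} yields $y_\nu$, that is, one bit of $A$ and the function $k_{\nu,n+1}$. Using $c_\nu$, the upper chain then yields $k_{\nu^*,1}$.

Let $\nu$ be a limit point of $C$, and let $\eta<\nu^+$. By Step 1, each $j^*_{\nu,\tau}$ sends the function $\alpha\mapsto k_{\alpha,1}$ to a function whose value at $\nu$ is $k_{\nu,1}$. Hence $k_{\alpha,1}(f_\eta(\alpha))=k_{\nu,1}(\eta)$ for almost all $\alpha$. So $k_{\nu,1}(\eta)$ is the eventual value of $k_{\alpha,1}(f_\eta(\alpha))$ along $C\cap\nu$.

Up to any point below $\kappa$, this recursion is absolute and uses only $k_{\nu_0,1}$ and parameters from $V_\kappa^{M_0}$.
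\end{proof}

Since $\kappa$ is inaccessible in $M_1$, we can now choose $A\in M_1$ so that a translate of the characteristic function of every bounded subset of $\kappa$ in $M_1$ occurs as a segment of $A$. Then $M_0\subseteq M_1$. Let $h:\omega\to\nu_0^+$ be generic over $M_1$ for the collapse with finite conditions, and put
\[
W=V_\kappa^{M_0[h]},\qquad V=V_\kappa^{M_1[h]},\qquad R=k_{\nu_0,1}\circ h .
\]
Both $W$ and $V$ are models of $ZFC$. By Lemmas \ref{gch} and \ref{gap} they have the same cardinals, with $\aleph_1=\nu_0^{++}$. In $W$ the $GCH$ holds, and in $V$ we have $2^\lambda=\lambda^{+n}$ for all $\lambda$. For $\lambda=\aleph_0$, note that the new continuum is the old $2^{\nu_0^+}$, which is $\nu_0^{++}$ in $M_0$ and $\nu_0^{+n+1}$ in $M_1$.

By Lemma \ref{radin}$(c)$, every uncountable limit cardinal is singular in $W$. So each regular cardinal of $W$ is $\omega$ or a successor cardinal, and remains regular in $V$. Thus the cofinalities agree.

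Finally, $W\cup\{R\}\subseteq V$. Any transitive model of $ZFC$ including $W\cup\{R\}$ contains $h$ and $k_{\nu_0,1}$. By Claim \ref{decode} it includes $V_\kappa^{M_1}$, and hence $V$. So $V=W[R]$, which proves Theorem \ref{main}. \qed

\section{Two more results}

The function $A$ above was arbitrary. As a consequence, the same real works for every outer model of $V$.

\begin{theorem}
Let $V$ and $R$ be as constructed above, starting from a countable transitive $M$. Let $V'\supseteq V$ be any countable transitive model of $ZFC$ with the same ordinals. Then $V'=W'[R]$ for some model $W'$ of $ZFC+GCH$ whose cardinals and cofinalities are those of $V$.
\end{theorem}

\begin{proof}
List the sets of ordinals of $V'$ in type $\omega$, and concatenate their characteristic functions to obtain $A:\kappa\to2$. Every proper initial segment of $A$ is in $V'$. Define $\vec g^{\,0}$ and $M_0$ from this $A$. By Claim \ref{invisible} and Lemma \ref{radin}$(b)$, $M_0$ has no new subsets of $\nu_0^+$, so $h$ is generic over $M_0$. Put $W'=V_\kappa^{M_0[h]}$. By Lemmas \ref{radin} and \ref{gch}, it satisfies $ZFC+GCH$ and has the cardinals and cofinalities of $V$.

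Each element of $W'$ lies in $V_\kappa^M[\vec g^{\,0}\res\nu][h]$ for some $\nu\in C\cap\kappa$. The sequence $\vec g^{\,0}\res\nu$ is defined from $A\res\nu$ and elements of $V$. Hence $W'\subseteq V'$, and Claim \ref{decode} gives $W'[R]=V'$.
\end{proof}

Our last result strengthens \cite[Theorem 4.2]{FG1}.

\begin{theorem}
Under the hypothesis of Theorem \ref{main} there are a model $W$ of $ZFC$ and reals $a,b$, each Cohen generic over $W$, such that:

$(a)$ cardinals and cofinalities agree in $W$, $W[a]$, $W[b]$ and $W[a,b]$,

$(b)$ each of $W$, $W[a]$ and $W[b]$ is a model of $GCH$,

$(c)$ $W[a,b]$ satisfies $2^\lambda=\lambda^{+n}$ for every infinite cardinal $\lambda$.
\end{theorem}

\begin{proof}
Take $W$, $V$ and $R$ from Theorem \ref{main}. We use a lemma of Eslami and Golshani \cite{EG}; see also the proof of \cite[Lemma 4.1]{FG1}. It says that for any real $R\in V$, an extension $V^*$ of $V$ by two Cohen reals contains reals $a$ and $b$, each Cohen generic over $V$, with $R\in L[a,b]$. Then $V\subseteq W[a,b]\subseteq V^*$. Cohen forcing preserves cofinalities and the continuum function, and $(a)$--$(c)$ follow.
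\end{proof}

\end{document}
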